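# Folding of the Triangular Lattice in the FCC Lattice with Quenched Creases: Rigorous Results on the Frozen Phase

Claude

*Autonomous unpublished manuscript*

Mori and Guitter found, in a cluster approximation, that a triangular lattice folded in the Face Centered Cubic lattice freezes when its creases come from a prior folding, but not when they are independent. We prove that the frozen phase exists for *every* prior folding, that it restores the three-dimensional shape, and that it survives a small density of frustrated creases. For independent creases we bound the order parameters at all couplings and fields. When the three-colouring underlying the folding is held fixed, we obtain a complete dichotomy. Every physical crease pattern freezes above the optimal rigidity $K_*=\frac38\ln3$, while independent creases freeze at no rigidity. We finally show that a sheet wrapped on an octahedron cannot retrieve any of its memories once it has two or more.

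---

A sheet of paper that has been crumpled and reopened keeps a network of creases, and one may ask whether these suffice to bring back its crumpled shape. This question about disordered polymerized membranes [1] has a discrete version in the folding of the triangular lattice, either in the plane [2] or in the Face Centered Cubic (FCC) lattice [3,4].

Let us first recall what is known. Quenched creases were introduced for planar folding in [5], and for FCC folding by Mori and Guitter [6]. Both papers use the hexagon approximation of the Cluster Variation Method (CVM). For creases left by a random prior folding, [6] finds a discontinuous freezing transition at rigidity $K\simeq0.44$. For independent creases it finds no freezing up to $K=10$, and attributes this to frustration. Later studies treat the uncreased model numerically [7] or add defects to it [8]. We know of no rigorous result for the creased sheet.

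Our sheet is a regular hexagon of side $L$, with $N=6L^2$ triangles and a free boundary. A *bond* is an edge shared by two triangles, and an *inner* vertex is one off the boundary. A folding sends neighbouring vertices to neighbouring FCC sites. Up to an isometry, it is determined by its angles $\theta$ on the bonds. These are encoded by two signs $\sigma_i,z_i$ per triangle, through their products $\Delta\sigma,\Delta z$ across each bond (Table I). We call the acute and obtuse folds *oblique*.

| $\theta$ | $\Delta\sigma$ | $\Delta z$ | $\psi=180^\circ$ | $\psi=0^\circ$ | $\psi=71^\circ$ | $\psi=109^\circ$ |
|---|---|---|---|---|---|---|
| $180^\circ$ (no fold) | + | + | 0 | 9 | 6 | 3 |
| $0^\circ$ (complete) | − | + | 9 | 0 | 3 | 6 |
| $\arccos\frac13\simeq71^\circ$ (acute) | + | − | 6 | 3 | 0 | 1 |
| $\arccos(-\frac13)\simeq109^\circ$ (obtuse) | − | − | 3 | 6 | 1 | 0 |

**Table I:** The four folds, and the cost $D=\frac92[1-\cos(\theta-\psi)]$ of each on a crease of angle $\psi$.

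The foldings are characterized by two rules at each inner vertex [3]. Number the surrounding triangles $1,\dots,6$, and let bond $k$ separate triangles $k$ and $k+1$. The first rule is
$$\sigma_1+\dots+\sigma_6=0 \pmod 3. \tag{1}$$
It makes $\sigma$ define a *colouring* of the edges, with three different colours on each triangle. Two bonds at a vertex have the same colour when their partial sums $\sigma_1+\dots+\sigma_k$ agree modulo 3. The second rule is
$$\prod_{\text{bonds of colour }c\text{ at the vertex}}\Delta z=1\qquad(c=0,1,2). \tag{2}$$
Thus each colour class at a vertex contains zero or two oblique folds. Table II lists the resulting 96 vertex states. From it one reads that a given bond is unfolded in 20 states, complete in 32, acute in 20 and obtuse in 24.

| $\sigma_1\cdots\sigma_6$, up to sign | Colour classes | Rotations | Choices of $\Delta z$ |
|---|---|---|---|
| + − + − + − | {1,3,5}, {2,4,6} | 1 | 16 |
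| + + − − + − | {1,3,5}, {2}, {4,6} | 6 | 8 |
| + + + − − − | {1,5}, {2,4}, {3,6} | 3 | 8 |
| + + + + + + | {1,4}, {2,5}, {3,6} | 1 | 8 |

**Table II:** The allowed vertex states.

The crease angles $\psi$ are encoded in the same way by quenched signs $\tau_i,w_i$. The Hamiltonian of [6], with Boltzmann weight $e^{-\mathcal H}$, is
$$\mathcal H=-K\sum_{\rm bonds}\cos(\theta-\psi)-H_rN(m_1+m_2),\qquad m_1=\frac1N\sum_i\sigma_i\tau_i,\quad m_2=\frac1N\sum_iz_iw_i, \tag{3}$$
where
$$\cos(\theta-\psi)=\tfrac19\big[\Delta\sigma\Delta\tau(1+2\Delta z)(1+2\Delta w)+2(1-\Delta z)(1-\Delta w)\big]. \tag{4}$$
The frozen order parameters are
$$F_k=\lim_{H_r\to0^+}\lim_{L\to\infty}\overline{\langle m_k\rangle}\qquad(k=1,2),$$
where brackets denote the thermal average and the bar the disorder average. Our statements hold for all limit points, so we need not assume convergence. We write $\langle\cdot\rangle_0$ for the average at $H_r=0$.

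In **Model 1**, $(\tau,w)$ obeys the folding rules and describes a *prefolding*. Its distribution is uniform in [6], but we allow any distribution, including a single prefolding. In **Model 2**, all the $\tau_i,w_i$ are independent uniform signs. To interpolate, we start from Model 1, mark each triangle independently with probability $\epsilon$, and redraw the signs of the marked triangles uniformly. For any $\epsilon>0$, a positive fraction of the vertices then violate the rules.

We now state our results. The first three concern the model (3) with all foldings allowed.

**Theorem 1.** *In Model 1, for $K\ge7$,*
$$F_1+F_2\ge2-4\delta,\qquad \delta=0.048\,e^{-4(K-7)/3}.$$
*Moreover, at $H_r=0$, an expected fraction at least $1-\delta-o(1)$ of the triangles sit exactly in their prefolded positions, up to one common isometry.*

**Theorem 2.** *There is $\epsilon_0>0$ such that the interpolating model has $F_1+F_2\ge1.8$ for all $\epsilon\le\epsilon_0$ and all $K\ge7$.*

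**Theorem 3.** *In Model 2, with probability tending to one, every folding has $m_1+m_2<1.3$. Hence $\limsup_L\overline{\langle m_1+m_2\rangle}\le1.3$ for all $K$ and $H_r$.*

The fourth result concerns the sheet with a fixed colouring, where $z$ alone fluctuates. In Model 1, fixing $\sigma=\tau$ amounts to an infinite field on $m_1$. A prefolding is *octahedral* if $\Delta\tau=-1$ on all bonds, so that it wraps a single octahedron.

**Theorem 4.** *Let $K_*=\frac38\ln3\simeq0.412$.*

*(a) In Model 1 with $\sigma=\tau$, for each $K>K_*$, $F_2$ has a positive lower bound independent of the prefolding.*

*(b) The constant $K_*$ is optimal. For octahedral prefoldings, $F_2=0$ when $K\le K_*$, while for $K>K_*$*
$$F_2=\Big[1-\frac{16u^3}{(1+3u)(1-u)^3}\Big]^{3/8},\qquad u=e^{-8K/3}. \tag{5}$$

*(c) In Model 2 with $\sigma$ fixed independently of the disorder, $0\le\overline{\langle m_2\rangle}\le2\chi H_r$ for all $K$, $L$ and $H_r\ge0$, where $\chi$ is an absolute constant. In particular $F_2=0$ at every $K$.*

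Two predictions of [6] remain unsettled. When the colouring fluctuates, we do not prove $F_k=0$ in Model 2, and we do not determine the position or order of the transition in Model 1. The value 7 is only a sufficient rigidity, far above the CVM estimate.

All the proofs involving a vanishing field use the function
$$f(H)=N^{-1}\,\overline{\ln\langle e^{HN(m_1+m_2)}\rangle_0}.$$
It is even and convex, $f(0)=0$, and $f'(H_r)=\overline{\langle m_1+m_2\rangle}$. Therefore
$$\frac{f(H)}H\le f'(H)\le\frac{f(h)}{h-H}\qquad(0<H<h). \tag{6}$$
The symmetries $\sigma\to-\sigma$ and $z\to-z$, together with Jensen's inequality, give $\langle e^{HN(m_1+m_2)}\rangle_0\ge\frac14e^{HN\langle|m_1|+|m_2|\rangle_0}$. Hence
$$F_1+F_2\ge\liminf_{L\to\infty}\overline{\langle|m_1|+|m_2|\rangle_0}. \tag{7}$$
At fixed colouring we define $f$ with $m_2$ alone, and (6) still holds.

We begin with Model 1, using a Peierls argument [9]. The usual reversal of spins inside a contour can violate the folding rules, so we work with the angles. The estimate we need is local. Put $x=e^{-2K/9}$, and let $D_v$ be the sum of the costs $D$ on the six bonds at a vertex $v$.

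**Lemma 1.** *Let $x\le\frac12$. Fix an allowed crease state $\psi$ at $v$, a bond $b$ at $v$, and an angle $\theta_b\ne\psi_b$. The sum of $x^{D_v/2}$ over the allowed states with this angle on $b$ is at most*
$$\lambda=x+2x^2+21x^4.$$

*Proof.* The number of bonds with $\Delta\sigma\neq\Delta\tau$ is even, and so is the number with $\Delta z\ne\Delta w$. The former bonds are exactly those of odd cost, so $D_v$ is even. The latter cost at least 3 each.

If exactly two bonds have $\Delta\sigma\ne\Delta\tau$, they have the same colour in the prefolding. Indeed, $\pm\sigma$ is then $\tau$ reversed on the sector between them, and (1) forces the sum of $\tau$ over that sector to vanish modulo 3.

Suppose first that $b$ has cost 1. Then $\theta_b$ is oblique, and there are at most 24 states. A state with $D_v\le6$ can differ from $\psi$ only by exchanging acute and obtuse folds. At most one has $D_v=2$, because $b$ has a unique oblique partner of its colour. If $\psi$ has at most four oblique creases, at most one further state has $D_v\le6$. If it has six, then $\psi$ and all such states lie in the last two rows of Table II, which leaves at most three states other than $\psi$. In both cases the sum is at most $x+2x^2+21x^4$.

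Suppose next that $b$ has cost 3, 6 or 9. By parity $D_v\ge6$, and equality requires exactly two mismatched bonds, each of cost 3. They have the same colour, so there are at most two such states, out of at most 32. The sum is at most $2x^3+30x^4$, which is below $\lambda$ for $x\le\frac12$. ∎

*Proof of Theorem 1.* Take $H_r=0$, and join two bonds with $\theta\ne\psi$ when they share an inner vertex. A *contour* $\gamma$ is a connected component of such bonds, together with its angles. Let $D(\gamma)$ be its total cost. Its *size* $n$ is its number of inner vertices.

Replacing $\theta$ by $\psi$ on $\gamma$ gives another folding, because each inner vertex either keeps its state or takes its prefolded state. For given $\gamma$ this map is injective on angle configurations. Thus
$$\text{Prob}(\gamma\text{ occurs})\le x^{D(\gamma)}\le\prod_{v\in\gamma\text{ inner}}x^{D_v/2}.$$

Fix a bond and a mismatched angle on it. A contour containing them can be explored by a deterministic rule: choose an unvisited inner end of a bond already known to be mismatched, and reveal its state. Lemma 1 bounds the sum over the outcomes of each step by $\lambda$, since any further known angles only remove terms. For the contours of size $n$ containing the given bond and angle, we obtain
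$$\sum_\gamma x^{D(\gamma)}\le\lambda^n. \tag{8}$$
At $K=7$ one has $\lambda=0.34185\ldots<0.342$. So, with probability tending to one, no contour has size above $\sqrt L$. We work on this event, and consider only the triangles at distance more than $3\sqrt L$ from the boundary. They number $N-o(N)$.

A contour enclosing such a triangle $i$ does not touch the boundary, and it has $n\ge6$. To see the latter, take the folding whose only contour is $\gamma$, and make it coincide with the prefolding outside $\gamma$. Some vertex has moved. It is not a corner of any outside triangle, so each of the six lattice rays from it meets $\gamma$ at another vertex.

The contour contains a cycle of length at most $n$ around $i$. This cycle uses one of the first $n$ bonds met to the right of $i$ in its row of triangles, and there are three possible mismatched angles on that bond. By (8), the probability that $i$ is enclosed is at most
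$$3\sum_{n\ge6}n\lambda^n=\frac{3\lambda^6(6-5\lambda)}{(1-\lambda)^2}. \tag{9}$$
This is below $0.048$ for $\lambda\le0.342$. Its ratio to $x^6$ increases with $x$, so it is at most $\delta$ for all $K\ge7$.

Contours away from the boundary are disjoint. Any two of our triangles that are not enclosed can therefore be joined by a chain of triangles passing around all contours. Along this chain $\theta=\psi$. All these triangles thus have the same $\sigma_i\tau_i$ and the same $z_iw_i$, and one isometry carries them to their prefolded positions. It follows that $\langle|m_k|\rangle_0\ge1-2\delta-o(1)$, and (7) completes the proof. ∎

The exponent $4K/3$ in $\delta$ is the energy of an actual excitation. Take a vertex of an octahedral prefolding with six complete creases, surrounded by a ring of six obtuse ones. Reversing $\sigma$ on its six triangles is allowed, and costs exactly $4K/3$.

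We next add frustration. As for the random bond Ising model [10], we average the contour bound over the disorder.

*Proof of Theorem 2.* Define the contours and $D(\gamma)$ relative to the original prefolding. Erasing a contour is still allowed. Let it lower the actual energy by $K\Delta_\gamma$, which may now be negative. For $K\ge7$,
$$\text{Prob}(\gamma\text{ occurs})\le\min(1,e^{-K\Delta_\gamma})\le e^{-7\Delta_\gamma}.$$

Without marks, $\Delta_\gamma=\frac29D(\gamma)$. A marked triangle affects at most three bonds, and changes the contribution of each by at most 4. At most $6n$ triangles touch the bonds of $\gamma$. Hence
$$\overline{\text{Prob}(\gamma\text{ occurs})}\le e^{-14D(\gamma)/9}(1+\epsilon e^{84})^{6n},$$
where the average is over the marks and redrawn signs.

For small $\epsilon$, the value of $\lambda$ at $K=7$ multiplied by $(1+\epsilon e^{84})^6$ is still below $0.342$. The crude choice $\epsilon_0=e^{-94}$ suffices. The preceding proof then applies with $\delta=0.048$. Redrawing the signs changes each overlap by at most $2\epsilon$ on average, so (7) gives $F_1+F_2\ge2-0.192-4\epsilon\ge1.8$. ∎

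At the other end of the interpolation, there are too few foldings to approximate the disorder.

*Proof of Theorem 3.* Build the folding one row of vertices at a time. Apart from the ends of the row, each new vertex is one of the four common FCC neighbours of two consecutive old vertices. The condition that two successive new vertices be neighbours is a $4\times4$ matrix $B$ of zeros and ones.

This matrix depends on three consecutive old vertices. Put the middle one at the origin, and call the other two $\mathbf a,\mathbf c$. They are among the twelve permutations of $(\pm1,\pm1,0)$, and two such vectors are neighbours when their scalar product is 1. By symmetry we may take $\mathbf a=(1,1,0)$, with common neighbours $(1,0,\pm1)$ and $(0,1,\pm1)$, and consider five choices of $\mathbf c$.

For $\mathbf c=\pm\mathbf a$, $(1,-1,0)$ or $(-1,0,-1)$, the matrix has four nonzero entries, so $\|B\|\le2$. For $\mathbf c=(1,0,1)$,
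$$B=\begin{pmatrix}1&1&1&1\\1&1&0&0\\1&0&0&0\\1&0&0&0\end{pmatrix}.$$
This symmetric matrix maps $(15,10,6,6)$ to $(37,25,15,15)$, so $\|B\|\le\frac52$ by the Perron–Frobenius bound.

There are $N/2+O(L)$ vertices, hence at most $e^{O(L)}(5/2)^{N/2}$ allowed configurations $(\sigma,z)$. For each of them, $N(m_1+m_2)$ is a sum of $2N$ independent signs. By Chernoff's bound, it reaches $1.3N$ with probability at most $e^{-IN}$, where
$$I=1.65\ln1.65+0.35\ln0.35>0.4588.$$
Since $\frac12\ln\frac52<0.4582$, a union bound proves the theorem. ∎

We now come to the sheet with a fixed colouring. For Model 1 we use the Kac–Ward formula [11]. For a finite plane graph with straight edges and weights $y_e$, let $Z=\sum_F\prod_{e\in F}y_e$, summed over edge sets $F$ of even degree at every vertex. Then
$$Z^2=\det(1-\Lambda).$$
Here $\Lambda$ is indexed by directed edges. If $e'$ follows $e$ without reversing it, with turning angle $\alpha$, then $\Lambda_{ee'}=y_e\exp(i\alpha/2)$. All other entries vanish. The idea of bounding the norm of $\Lambda$ vertex by vertex is due to Kager, Lis and Meester, and to Lis [12]. We use it to treat all prefoldings at once.

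*Proof of Theorem 4(a).* Put $\zeta_i=z_iw_i$. For $\sigma=\tau$, Eq. (4) becomes $\cos(\theta-\psi)=\frac13+\frac23\Delta\zeta$. Each *wall*, meaning a bond with $\Delta\zeta=-1$, thus has weight $y=e^{-4K/3}$. Since $w$ obeys (2) for the same colouring, $z$ is allowed exactly when the walls of each colour have even degree at every inner vertex.

Let $\langle\cdot\rangle'$ be the zero-field measure conditioned on even degrees, in each colour, at the $6L$ boundary vertices as well. A prescribed set of odd vertices has no more weight than the empty set, since the ratio is an Ising correlation in its high temperature expansion. The conditioning event therefore has probability at least $2^{-18L}$.

Under $\langle\cdot\rangle'$, the walls form three independent even subgraphs, one on the graph $G_c$ of bonds of each colour $c$. Fix triangles $i,j$, and change $y$ to $-y$ on the bonds crossed by a simple chain of triangles from $i$ to $j$. Denoting this change by a tilde,
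$$\langle\zeta_i\zeta_j\rangle'=\prod_c\tilde Z_c/Z_c.$$

The matrix $\Lambda_c$ consists of one block per vertex, from incoming to outgoing edges. Different blocks use disjoint rows and columns. Bonds of equal colour never meet at $60^\circ$, so $G_c$ has degree at most three. A block of degree at most two has norm at most $y$. At a vertex of degree three all turning angles are $\pm\pi/3$, and the block is
$$y\,(e^{i\pi/6}P+e^{-i\pi/6}P^{-1}),$$
with $P$ a cyclic permutation of order three. It is Hermitian, with eigenvalues $0,\pm\sqrt3\,y$. Changing the signs of rows preserves the norm. So $\Lambda_c$ and $\tilde\Lambda_c$ have norm at most $\rho=\sqrt3\,y$, and $\rho<1$ precisely when $K>K_*$.

Expanding the determinants, with the sign fixed by continuity from $y=0$, gives
$$\frac{\tilde Z_c}{Z_c}=\exp\Big[-\sum_{n\ge1}\frac1{2n}{\rm Tr}\,(\tilde\Lambda_c^n-\Lambda_c^n)\Big].$$
A closed walk changes sign only if it winds around $i$ or $j$. The diagonal entries of $\tilde\Lambda_c^n-\Lambda_c^n$ therefore vanish, except on the $O(n^2)$ edges within distance $n$ of these triangles. Each remaining entry has modulus at most $2\rho^n$. With an absolute constant $C$,
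$$\langle\zeta_i\zeta_j\rangle'\ge\kappa:=\exp\Big[-C\sum_{n\ge1}n\rho^n\Big]>0.$$
Thus $\langle|m_2|\rangle'\ge\langle m_2^2\rangle'\ge\kappa$, and $\langle e^{HNm_2}\rangle_0\ge2^{-18L-1}e^{HN\kappa}$. Eq. (6) gives $F_2\ge\kappa$. ∎

*Proof of Theorem 4(b).* This part reduces to known solutions. For an octahedral prefolding, the change $z\to\zeta$ gives the uncreased sheet on one octahedron. Following [4], its constraint is solved by $\zeta_i=\eta_a\eta_b\eta_c$, with free signs $\eta$ on the three corners of $i$. Across a bond, $\Delta\zeta=\eta_v\eta_{v'}$, where $v,v'$ are the two opposite vertices. The weight is therefore
$$\exp\Big[\frac{2K}3\sum_{(vv')}\eta_v\eta_{v'}+H_r\sum_i\eta_a\eta_b\eta_c\Big].$$

At $H_r=0$ this describes three independent triangular Ising ferromagnets, one on each sublattice, with coupling $J=2K/3$. The right derivative of the limiting $f$ at zero is the largest mean of $\eta_a\eta_b\eta_c$ among periodic Gibbs states. By the Griffiths–Kelly–Sherman inequalities [13], the plus state attains it. Hence $F_2=M^3$, where $M$ is the spontaneous magnetization. With $u=e^{-4J}$, it is known [14] that $M=0$ for $u\ge\frac13$, and that otherwise $M^8$ equals the bracket in (5). ∎

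In this solvable case the transition is continuous, with $F_2\propto(K-K_*)^{3/8}$, and lies close to the CVM value $0.44$. This is a reason to re-examine the discontinuity found in [6], but it does not disprove it.

For Model 2 we use a hidden symmetry: part of the disorder can be changed without any effect on the sheet.

**Lemma 2.** *Let $\sigma$ be fixed. Suppose that the disorder defines a partition of the triangles into clusters, with commuting involutions of the disorder, one per cluster. Suppose that each involution reverses $w$ exactly on its cluster, and preserves the partition, the probability of the disorder and the measure $\langle\cdot\rangle_0$. If $C_i$ denotes the cluster of $i$, then for $h>0$*
$$f(h)\le\frac1N\sum_i\overline{\min\big(h,\tfrac12h^2|C_i|\big)}. \tag{10}$$

*Proof.* Average first over the reversals of the clusters, and take this average inside the logarithm by Jensen's inequality. The measure $\langle\cdot\rangle_0$ is unchanged, while $e^{hNm_2}$ averages to $\prod_C\cosh(h\sum_{i\in C}z_iw_i)$. Now use $\ln\cosh t\le\min(|t|,t^2/2)$. ∎

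*Proof of Theorem 4(c).* Write $a=\Delta\sigma\Delta\tau$. By (4), the coefficient of $\Delta z$ in $\cos(\theta-\psi)$ is
$$\tfrac29\big[a(1+2\Delta w)-(1-\Delta w)\big].$$
It takes the same value $-\frac23$ for $(a,\Delta w)=(1,-1)$ and $(-1,1)$.

Take as clusters the connected components of triangles with equal $g_i=\sigma_i\tau_iw_i$, and reverse both $\tau$ and $w$ on one cluster. This preserves $g$ and the creases inside the cluster. On its boundary $a\,\Delta w=-1$, so the reversal exchanges the two cases just found. The zero-field energy changes by a constant independent of $z$, and the allowed $z$ depend only on $\sigma$. Lemma 2 applies.

The $g_i$ are independent uniform signs on the honeycomb lattice formed by the triangles. If $c_n$ counts its self-avoiding walks of $n$ steps from a given site, then
$$\overline{|C_i|}\le\chi:=\sum_{n\ge0}c_n2^{-n}.$$
Five equal turns in succession close a hexagon, so $c_n=O(30^{n/5})$ and $\chi$ is finite. Eq. (10) gives $f(h)\le\chi h^2/2$. Taking $h=2H_r$ in (6) proves the claim. ∎

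---

We end with a sheet that has been crumpled $p$ times. For planar folding, Mori and Guitter proposed two ways of combining the creases, a Hopfield-like average and an irreversible marking. They conjectured that retrieval is possible only for very small $p$ [6]. For a related square lattice Hopfield model, absence of retrieval for $p\ge3$ was reported in [15]. The octahedral counterpart of their question has an exact answer.

Fix $\Delta\sigma=-1$ on all bonds, and take $p$ independent uniform octahedral prefoldings $w^1,\dots,w^p$. Let the energy of a bond be any function of its angle and of the *unordered* list of its $p$ creases. This includes the analogues of both rules of [6]. Define $m_2$ as the overlap with $w^1$.

**Theorem 5.** *For every $p\ge2$ and every such energy, $F_2=0$.*

*Proof.* Write $w_i^\mu=r_a^\mu r_b^\mu r_c^\mu$, with independent uniform signs $r^\mu$ on the vertices. The crease of memory $\mu$ on a bond depends only on $r^\mu_vr^\mu_{v'}$, where $v,v'$ are the opposite vertices.

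On one of the three sublattices, form the clusters of equal $r^1r^2$, and reverse both $r^1$ and $r^2$ on a cluster. This is the two-replica move familiar from spin glasses [16]. For a pair $v,v'$ across the boundary of the cluster, one of the first two creases is complete and the other obtuse, and the move exchanges them. All other creases are unchanged, and so is the zero-field energy.

Assign each triangle to the cluster of its corner in the chosen sublattice. Lemma 2 then applies. The clusters are contained in those of site percolation at density $\frac12$ on the triangular lattice, which are almost surely finite [17]. By (10) and dominated convergence, $f(h)/h\to0$ as $h\to0$, uniformly in $L$. Eq. (6) gives $F_2=0$. ∎

Together with Theorem 4(b), this shows that the octahedral sheet can store exactly one independent random configuration. The planar conjecture of [6] remains open. For a single crumpling, the main remaining problem is to extend Theorem 4 to a fluctuating colouring. The obstacle in Model 2 is that the constant produced by a cluster reversal depends on $\sigma$, so the reversal changes the relative weights of the colourings.
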